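\documentclass[11pt]{article}
\usepackage{latexsym,amsmath}

\newcommand{\qed}{\hfill\mbox{$\Diamond$}\par\vspace{\baselineskip}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent {\bf Proof:}}{\qed}

\begin{document}
\title{Packing Ferrers Shapes by Counting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, B\'ona and Spencer settled a question of Wilf by proving that the
largest number of distinct Ferrers shapes of size $n$ that fit without overlap
in an $n\times p(n)$ rectangle is $\Theta(p(n)/\log n)$. We give a short
elementary proof, which needs no asymptotic formula for $p(n)$.
\end{abstract}

\section{Introduction}

A {\em partition} of $n$ is a non-increasing sequence
$(x_1,\ldots,x_k)$ of positive integers, its {\em parts}, with sum $n$. We
write $p(n)$ for the number of partitions of $n$, with $p(0)=1$. The
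{\em Ferrers shape} of a partition is the union of the rows
$[0,x_i]\times[i-1,i]$, $1\le i\le k$. It consists of $n$ unit boxes, and the
origin is its {\em apex}. Exchanging rows and columns gives the
{\em conjugate} shape. In a packing, shapes may be translated, reflected and
rotated, as long as their sides stay parallel to the axes and their interiors
are disjoint.

The $p(n)$ shapes of size $n$ have the same total area as an $n\times p(n)$
rectangle, and Wilf asked whether they tile it for all large $n$. Alon, B\'ona
and Spencer \cite{abs} showed that they are far from doing so.

\begin{theorem}[\cite{abs}]
\label{t1}
There is an absolute constant $c$ such that, for all sufficiently large $n$,
every packing of distinct Ferrers shapes of size $n$ in an $n\times p(n)$
rectangle covers at most a fraction $c/\log n$ of its area. In particular, for
large $n$ the rectangle has no tiling in which each shape occurs exactly once.
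\end{theorem}

They also observed that the order $1/\log n$ is attained, and we prove this as
well. Their results were recently used in \cite{adgp} to show that a rectangle
of height $n$ holding all the shapes has minimum length $\Theta(p(n)\log n)$.

The only earlier proof of Theorem \ref{t1} that we know is the one in
\cite{abs}. It derives three properties of typical shapes from the
Hardy--Ramanujan formula, using also the Gilbert--Varshamov bound. It then
estimates the area covered in a small square, with separate arguments for the
shapes whose apexes are near the square and for those reaching in from afar.

We keep the plan of \cite{abs}, which is to discard the atypical shapes and to
observe that the remaining ones have long arms that must not cross. The devices
of adding two rows or deleting one, and the diagonal packing at the end, also
come from there. There are two changes. First, a crude count of corners
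replaces both the Hardy--Ramanujan formula and the codes: it shows that a
typical shape contains a large triangle, and it also determines the growth rate
of $p(0)+\cdots+p(n-1)$ up to a constant. Second, the geometry is reduced to a
volume argument of the usual kind, applied to a thin tilted rectangle around
each apex. This makes it unnecessary to know how the area of a shape is
distributed, so part II of Lemma 1 in \cite{abs} is not needed in any form.

Much sharper information on typical partitions is available, for example on
the largest part \cite{el} and on the number of distinct parts
\cite{wilf,hirschhorn}, but we use none of it. Section 2 contains the counting
and Section 3 the geometry. Logarithms are natural, $n$ is always taken to be
large, and we make no attempt to optimize constants.

\section{Corners and arms of typical Ferrers shapes}

Let the distinct row lengths of a shape be $a_1>\cdots>a_j$, and let $b_i$ be
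the number of rows of length at least $a_i$. Then $b_1<\cdots<b_j$ are the
distinct column lengths, and the shape is the union of the rectangles
$[0,a_i]\times[0,b_i]$. We call the $j$ points $(a_i,b_i)$ its {\em corners}.
Let
\[ S(n)=p(0)+p(1)+\cdots+p(n-1) \]
be the number of partitions of size less than $n$. Exactly $p(n-k)$ partitions
of $n$ have a part equal to $k$. Summing over $k$ gives a classical fact (see,
e.g., \cite{hirschhorn}): {\em the shapes of size $n$ have $S(n)$ corners in
total.} Put
\[ d=\frac{\sqrt n}{100},\qquad
   L=\left\lfloor\frac{\sqrt n\log n}{3200}\right\rfloor,\qquad
   M=\left\lceil 2\sqrt n\log n\right\rceil . \]

\begin{lemma}
\label{l1}
Each of the following statements fails for only $O(p(n)/n^{1/4})$ shapes $F$
of size $n$.
\begin{itemize}
\item[I.] $F$ has at least $d$ corners.
\item[II.] The first row and the first column of $F$ are both longer than $L$.
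\item[III.] The first row and the first column of $F$ both have length at most
$M$.
\end{itemize}
\end{lemma}

Part III is needed only to show that Theorem \ref{t1} is tight.

\medskip
\begin{proof}
\begin{itemize}
\item[I.] A shape with $j$ corners is determined by the sets
$\{a_1,\ldots,a_j\}$ and $\{b_1,\ldots,b_j\}$, each of which has sum at most
$n$. There are $\binom nj$ sequences of $j$ positive integers with sum at most
$n$, as one sees by taking partial sums. So the number of choices for each set
is at most
\[ \frac1{j!}\binom nj\le\frac{n^j}{(j!)^2}
   \le\left(\frac{e\sqrt n}{j}\right)^{2j}. \]
The last expression increases with $j$ for $0<j\le\sqrt n$. Hence the number
of shapes with fewer than $d$ corners is at most
\[ d\left(\frac{e\sqrt n}{d}\right)^{4d}=d\,(100e)^{\sqrt n/25}
   <d\cdot 1.3^{\sqrt n}. \]
On the other hand $p(n)\ge 2^{\lfloor\sqrt n\rfloor}$, since every subset of
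$\{1,\ldots,\lfloor\sqrt n\rfloor\}$ can be completed to a partition of $n$ by
one part larger than $\sqrt n$. This proves I.
\end{itemize}

By I, for large $m$ at least half of the shapes of size $m$ have at least
$\sqrt m/100$ corners. None has more than $\sqrt{2m}$, because a shape with $j$
corners has at least $1+\cdots+j$ boxes. Therefore
\begin{equation}\label{average}
\frac{\sqrt m}{200}\,p(m)\le S(m)\le\sqrt{2m}\,p(m).
\end{equation}
As $S(m+1)=S(m)+p(m)$, this says that
\begin{equation}\label{growth}
1+\frac1{\sqrt{2m}}\le\frac{S(m+1)}{S(m)}\le1+\frac{200}{\sqrt m}
\end{equation}
for all large $m$. We can now prove II and III. By conjugation, it is enough
to treat the first row.

\begin{itemize}
\item[II.] Suppose that $q$ partitions of $n$ have all parts at most $L$. Add
to each of them two different parts from $\{L+1,\ldots,2L\}$, in all possible
ways. The new parts are the two largest, so we obtain $\binom L2q$ distinct
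partitions, all of size less than $n+4L$. By (\ref{growth}) and
(\ref{average}),
\[ \binom L2 q\le S(n+4L)\le e^{800L/\sqrt n}\,S(n)
   \le n^{1/4}\sqrt{2n}\,p(n). \]
Since $\binom L2\ge n$, we get $q\le\sqrt2\,p(n)/n^{1/4}$.

\item[III.] Deleting the largest part maps the partitions of $n$ with $x_1>M$
injectively to partitions of size less than $n-M$. By (\ref{growth}) and
(\ref{average}), their number is at most
\[ S(n-M)\le\left(1+\frac1{\sqrt{2n}}\right)^{-M}S(n)
   \le e^{-M/(2\sqrt n)}\,S(n)\le\frac{\sqrt{2n}}{n}\,p(n). \]
\end{itemize}
All three estimates are now established.
\end{proof}

\section{The proof of the theorem}

Call a shape {\em typical} if it satisfies I and II. Conjugation preserves
this property. A typical shape contains the two arms $[0,L]\times[0,1]$ and
$[0,1]\times[0,L]$. Since it has at least $d$ different row lengths, its $i$th
row has length at least $d-i+1$ for $i\le\lceil d\rceil$, so it also contains
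the triangle $\{x,y\ge0,\ x+y\le d\}$. Consider the tilted rectangle
\[ K=\{(x,y):\ |x+y|<d/2,\ \ |x-y|<L/2\}. \]
Its area is $dL/2=\Theta(n\log n)$, whereas the area of a shape is only $n$.

\begin{lemma}
\label{l2}
Let $F$ and $F'$ be typical shapes, and let $u,v$ be points of the plane. If
$u+F$ and $v+F'$ have disjoint interiors, then $u+K$ and $v+K$ are disjoint.
\end{lemma}

\begin{proof}
By symmetry we may take $u=(0,0)$ and $v=(a,b)$ with $a\ge0$. Suppose that $K$
meets $v+K$. Then $a+b<d$ and $a-b<L$. Let $\epsilon>0$ be small, and consider
the two cases shown in Figure 1.

If $b\ge0$, the point $(a+\epsilon,b+\epsilon)$ is interior both to the
triangle of $F$ and to the box at the apex of $v+F'$.

If $b<0$, then $0\le a<L$ and $-L<b<0$. The point $(a+\epsilon,\epsilon)$ is
therefore interior both to the horizontal arm of $F$ and to the vertical arm of
$v+F'$.

In either case the shapes overlap.
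\end{proof}

\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(120,52)
\thicklines
\put(6,14){\line(1,0){32}}
\put(6,14){\line(0,1){32}}
\put(6,26){\line(1,-1){12}}
\put(10,17){\line(1,0){32}}
\put(10,17){\line(0,1){32}}
\put(10,29){\line(1,-1){12}}
\put(10,17){\circle*{1.8}}
\put(2,11){$u$}
\put(7.2,17.5){$v$}
\put(18,3){$b\ge0$}
\put(64,20){\line(1,0){32}}
\put(64,20){\line(0,1){32}}
\put(64,32){\line(1,-1){12}}
\put(82,4){\line(1,0){32}}
\put(82,4){\line(0,1){32}}
\put(82,16){\line(1,-1){12}}
\put(82,20){\circle*{1.8}}
\put(60,17){$u$}
\put(78,1){$v$}
\put(62,3){$b<0$}
\end{picture}

Figure 1: An apex falls in a triangle, or two arms cross
\end{center}

To prove Theorem \ref{t1}, take a packing of distinct shapes of size $n$ in an
$n\times p(n)$ rectangle $R$. By Lemma \ref{l1}, only $O(p(n)/n^{1/4})$ of them
are not typical. Divide the typical ones into four classes according to the
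quadrant into which they extend from their apexes. After reflecting the plane,
we may assume that the members of a given class are translates of typical
shapes. By Lemma \ref{l2}, the copies of $K$ centered at their apexes are
pairwise disjoint. Every point of $K$ has $|x|,|y|<(d+L)/4<n/2$, so these
copies lie in a $2n\times(p(n)+n)$ rectangle, whose area is at most $4np(n)$.
Each class thus has at most $8np(n)/(dL)$ members, and the total number of
shapes in the packing is at most
\[ \frac{32\,n\,p(n)}{dL}+O\left(\frac{p(n)}{n^{1/4}}\right)
   =O\left(\frac{p(n)}{\log n}\right). \]
Each shape covers a fraction $1/p(n)$ of $R$, and the theorem follows. \qed

Finally, we check that the diagonal packing sketched in \cite{abs} attains this
order of magnitude. Let $R=[0,p(n)]\times[0,n]$ and $s=\lceil\sqrt n\rceil$.
Consider the points
\[ v_{ij}=(is+2jM,\ is),\qquad
   0\le i\le\frac n{2s},\quad 0\le j\le\frac{p(n)}{4M}, \]
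where $i$ and $j$ are integers. There are $(1+o(1))\,p(n)/(16\log n)$ of them,
so by Lemma \ref{l1} we can choose distinct shapes $F_{ij}$ satisfying III, one
for each point. The translates $v_{ij}+F_{ij}$ lie in $R$, because
$n/2+M\le n$ and $n/2+p(n)/2+M\le p(n)$.

The interior of $v_{ij}+F_{ij}$ lies in the strip $|x-y-2jM|<M$, so shapes with
different $j$ do not overlap. A shape of size $n$ contains no point with
$x,y>s$, since otherwise its area would exceed $s^2\ge n$. Hence
$v_{ij}+F_{ij}$ misses the open quadrant $v_{ij}+\{x,y>s\}$, which contains the
interior of $v_{i'j}+F_{i'j}$ for every $i'>i$. So we have a packing, and the
maximum number of distinct shapes that can be packed in $R$ is
$\Theta(p(n)/\log n)$.

\end{document}
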